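\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\pt}{\partial}

\begin{document}
\title{Homogeneous solutions of stationary Navier-Stokes equations with isolated singularities on the unit sphere. Flexibility and rigidity without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of \v{S}ver\'ak, a nonzero $(-1)$-homogeneous solution of the stationary Navier-Stokes equations which is smooth on the unit sphere is a Landau solution. We show that one singular ray is enough to destroy this rigidity completely. For any nonempty finite set $\Sigma\subset\Sp$, and under a sharp topological condition, every local solution can be approximated and interpolated by solutions on $\Sp\setminus\Sigma$ with poles of finite order. In the critical class $|u|\le C/\mathrm{dist}(\cdot,\Sigma)$ we construct non-axisymmetric solutions with arbitrarily many parameters near axisymmetric ones. We also classify the solutions whose singular rays are all sinks of strength above a sharp threshold.
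\end{abstract}

\section{Introduction}

This paper concerns the stationary incompressible Navier-Stokes equations in $\R^3$,
\begin{equation}\label{NS}
-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dive u=0,
\end{equation}
and those solutions for which $u$ is homogeneous of degree $-1$ and $p$ of degree $-2$. Such a solution is determined by its values on $\Sp$, and a singular point on $\Sp$ corresponds to a singular ray. For an open set $\Omega\subset\Sp$, let $\mathcal S(\Omega)$ be the set of these solutions which are smooth on the cone over $\Omega$. In spherical coordinates $(r,\theta,\phi)$ we write $u=u_re_r+v$ on $\Sp$, where $v=u_\theta e_\theta+u_\phi e_\phi$, and we set $\star v=e_r\times v$.

The first examples are the axisymmetric jets of Landau \cite{Landau}. Tian and Xin \cite{TX} showed that $\mathcal S(\Sp)$ contains no other nonzero axisymmetric solution, and \v{S}ver\'ak removed the symmetry assumption.

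\begin{known}[\cite{Sverak}]
Every nonzero element of $\mathcal S(\Sp)$ is a Landau solution.
\end{known}

Li, Li and Yan began the study of $\mathcal S(\Sp\setminus\Sigma)$ for finite sets $\Sigma$. When $\Sigma$ consists of one or both of the poles $N,S$, they classified the axisymmetric solutions without swirl \cite{LLY1,LLY2} and studied the nearby axisymmetric solutions with swirl \cite{LLY1,LLY3}. In \cite{LLY4} they proved that sub-logarithmic singularities are removable, and used Liouville's formula to give examples with arbitrarily placed singular points. Yan \cite{Yan} classified the local axisymmetric solutions of logarithmic growth. The first problem in the survey \cite{LY} is the existence and classification of solutions for arbitrary $\Sigma$. That survey singles out singularities of finite order, and asks whether there are non-axisymmetric solutions near the axisymmetric ones.

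Throughout, $\Sigma=\{P_1,\dots,P_m\}$ with $m\ge1$, and $\rho=\mathrm{dist}(\cdot,\Sigma)$ on $\Sp$. Our main result determines the closure of the set of solutions with singularities of finite order.

\begin{thm}\label{thm1}
Let $K\subset\Sp\setminus\Sigma$ be a compact set such that every component of $\Sp\setminus K$ meets $\Sigma$, and let $A\subset K$ be finite. Let $(u,p)$ be a $(-1)$-homogeneous solution of \eqref{NS}, smooth near $K$. Given $k\in\mathbb N$ and $\epsilon>0$, for every sufficiently large integer $n$ there is $(\tilde u,\tilde p)\in\mathcal S(\Sp\setminus\Sigma)$ such that

(i) $\|(\tilde u-u,\tilde p-p)\|_{C^k(K)}<\epsilon$, and $\tilde u=u$ on $A$;

(ii) $\tilde u_r$ and $(\curl\tilde u)_r$ are bounded on $\Sp\setminus\Sigma$, and $C^{-1}\rho^{-n-1}\le|\tilde u|\le C\rho^{-n-1}$ near $\Sigma$ for some $C>0$.

Moreover, for an open set $\Omega\subset\Sp\setminus\Sigma$, the restrictions of elements of $\mathcal S(\Sp\setminus\Sigma)$ are dense in $\mathcal S(\Omega)$ for the $C^\infty_{loc}$ topology if and only if every component of $\Sp\setminus\Omega$ meets $\Sigma$.
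\end{thm}

No smallness or symmetry is assumed. For example, a solution with one singular ray can imitate any finite collection of Landau jets, of arbitrary strengths, on disjoint closed caps.

\begin{cor}\label{cor1}
For any distinct points $x_1,\dots,x_l\in\Sp\setminus\Sigma$ and any $a_1,\dots,a_l\in\R^3$, there is a solution in $\mathcal S(\Sp\setminus\Sigma)$ satisfying (ii) for some $n$, with $\tilde u(x_i)=a_i$ and $(\curl\tilde u)_r(x_i)\ne0$ for all $i$.
\end{cor}

So the solutions of finite order cannot be classified by smooth families with a bounded number of parameters, even when $m=1$. The solutions of Corollary \ref{cor1} are neither potential flows nor given by Liouville's formula, since both kinds have $(\curl u)_r\equiv0$.

The order $n$ in Theorem \ref{thm1} depends on $\epsilon$. The next two theorems treat singularities of critical size, for which the direction of the flux matters. Let $u^\gamma=\gamma e_\theta/\sin\theta$, the axisymmetric flow without swirl from a source at $N$ to a sink at $S$.

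\begin{thm}\label{thm2}
For every $M\in\mathbb N$ there are $\gamma_0,C>0$ with the following property. If $\gamma\ge\gamma_0$, $a_{-k}=\overline{a_k}\in\C$ for $|k|\le M$, and $|a|:=\sum|a_k|\le1$, then there is $(u,p)\in\mathcal S(\Sp\setminus\{N,S\})$ with $\|\sin\theta\,(u-u^\gamma)\|_{L^\infty}\le C|a|$ and
\[
u_r-\sum_{|k|\le M}a_k\Big(\tan\frac\theta2\Big)^{-\zeta_k}e^{ik\phi}\to0\quad\text{as }\theta\to0,\qquad \zeta_k:=\frac{\sqrt{\gamma^2+4k^2}-\gamma}{2}.
\]
\end{thm}

These solutions are distinct for distinct $a$, and are not axisymmetric if $a_k\neq0$ for some $k\ne0$. The norm is the one used in \cite[Theorem 1.1]{LLY3}, and for $\gamma>3$ the flow $u^\gamma$ lies in the range covered by the nonexistence part of that theorem. Axisymmetry is therefore essential there.

\begin{thm}\label{thm3}
Let $(u,p)\in\mathcal S(\Sp\setminus\Sigma)$ satisfy $v=O(\rho^{-1})$, $p=O(\rho^{-2})$ and $u_r=o(\rho^{-2})$ as $\rho\to0$, and
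\begin{equation}\label{sink}
\liminf_{\rho\to0}\,(-\rho\,v\cdot\nabla\rho)>2 .
\end{equation}
Then there are constants $\tau_j>2$ and $\mu_j\in\R$, with $\sum\mu_j=0$, such that on $\Sp\setminus\Sigma$
\begin{equation}\label{explicit}
u_r=-\frac12\sum_j\tau_j,\qquad v=\sum_j(-\tau_j+\mu_j\star)\nabla\ln|x-P_j|,\qquad p=-\frac12|u|^2 .
\end{equation}
Conversely, every such $(u,p)$ is a solution satisfying these hypotheses.
\end{thm}

The threshold is sharp. The solution of \cite{LLY1} on $\Sp\setminus\{S\}$ with $u_\phi=0$ and
\[
u_\theta=\frac{1-\cos\theta}{\sin\theta}\Big(1+\frac{2}{\ln\frac{1+\cos\theta}{2}-2}\Big)
\]
satisfies the growth assumptions, has limit $2$ in \eqref{sink}, and has nonconstant $u_r$. We do not classify the critical class in full.

Theorem \ref{thm1} is a nonlinear counterpart of Runge's theorem on rational approximation. For linear elliptic equations such theorems go back to Lax \cite{Lax} and Malgrange \cite{Mal}. They have been applied to Beltrami flows \cite{EP}, and extended to the unsteady Stokes system \cite{HS} and to some monotone semilinear equations \cite{Mon}. In our proof we place at each $P_j$ a potential flow with a pole of high order. This flow is negligible near $K$ and very strong beyond a curve surrounding $P_j$. It carries prescribed values of $u_r$ and $(\curl u)_r$ from the pole to that curve before the nonlinear terms can act, so the pole behaves like a boundary on which we may choose Dirichlet data. The idea of transporting vorticity by a strong potential flow comes from Coron's return method \cite{Coron}. Korobkov and Zhuang \cite{KZ} also use a potential flow, with vorticity constant along its streamlines, to construct planar steady solutions in a disc.

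Section \ref{sec2} reduces \eqref{NS} to the sphere and solves the linearized system. Section \ref{sec3} reduces Theorem \ref{thm1} to the case in which $\Sp\setminus K$ consists of $m$ discs. Section \ref{sec4} treats that case and ends with the proofs of Theorem \ref{thm1} and Corollary \ref{cor1}. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec5} and \ref{sec6}.

\section{Preliminary}\label{sec2}

From now on, differential operators are those of $\Sp$, and tangent fields are identified with $1$-forms. Write
\[
u=r^{-1}(fe_r+v),\quad p=r^{-2}\big(H+f-\tfrac12|v|^2\big),\quad L_v=-\Delta+v\cdot\nabla,\quad J(v,\omega)=\star(\nabla\omega-\omega v).
\]
The vorticity of $u$ is $r^{-2}(\omega e_r-\star\nabla f)$, where $\omega=\curl v$. Taking the tangential and radial parts of \eqref{NS}, as in \cite{Sverak}, we find that \eqref{NS} is equivalent to the following system for $Z=(v,\omega,H,f)$:
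\begin{equation}\label{sys}
\mathcal F(Z):=\big(\curl v-\omega,\ \ \dive v+f,\ \ \nabla H-J(v,\omega),\ \ L_vf-f^2-2f-2H\big)=0 .
\end{equation}
If $\dive v=-f$, then
\begin{equation}\label{curlJ}
\curl J(v,\omega)=-(L_v\omega-f\omega).
\end{equation}
For solutions of \eqref{sys}, the divergence of the third equation and a rearrangement of the fourth give
\begin{equation}\label{Heq}
L_vH=-\omega^2,\qquad \dive\big((f+2)v-\nabla f\big)=2H .
\end{equation}

Suppose the metric is $\lambda(ds^2+dt^2)$ in oriented coordinates, and $v=v_s\,ds+v_t\,dt$. We mark flat quantities by $0$, so that $|v|_0=\lambda^{1/2}|v|$ and
\[
L_v^0:=\lambda L_v=-\pt_s^2-\pt_t^2+v_s\pt_s+v_t\pt_t .
\]
With $z=s+it$, $V=v_s-iv_t$ and $\Phi=H-i\omega$, system \eqref{sys} reads
\begin{equation}\label{cx}
2\bar\pt V=-\lambda(f+i\omega),\qquad 2\bar\pt\Phi=-i\omega\overline V,\qquad L_v^0f=\lambda(f^2+2f+2H).
\end{equation}
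By elliptic bootstrapping, bounded weak solutions are smooth, and a bound on $|Z|$ gives interior bounds on all derivatives. In particular, solutions which converge uniformly on an open set converge there in $C^\infty_{loc}$.

We identify $\Sp\setminus\{P_1\}$ with $\C$ by stereographic projection. For $\omega,f\in L^4(\Sp)$ define
\[
\mathcal B[\omega,f]=\star\nabla\psi_1-\nabla\psi_2,\qquad \Delta\psi_1=\omega-\Big(\int\omega\Big)\delta_{P_1},\quad \Delta\psi_2=f-\Big(\int f\Big)\delta_{P_1}.
\]
On $\Sp\setminus\{P_1\}$ this field has curl $\omega$ and divergence $-f$. The operator $\mathcal B$ is bounded into $W^{1,4}_{loc}(\Sp\setminus\{P_1\})$, and
\begin{equation}\label{BS}
|\mathcal B[\omega,f](x)|\le C\|(\omega,f)\|_{L^4}/\mathrm{dist}(x,P_1).
\end{equation}
Let $\mathcal R$ be the space of fields $\mathrm{Re}(g(z)dz)$, where $g$ is rational with poles in $\Sigma$. They are curl free and divergence free on $\Sp\setminus\Sigma$.

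Besides Schauder's fixed point theorem, and the $W^{2,p}$ theory and maximum principles of \cite[Chapter 9]{GT}, we use two classical results.

\begin{known}[Mergelyan, see \cite{Gam}]\label{Mer}
Let $D\subset\C$ be a bounded domain bounded by finitely many disjoint smooth Jordan curves, and let $\Sigma$ meet each component of $(\C\cup\{\infty\})\setminus\overline D$. Then every function continuous on $\overline D$ and holomorphic in $D$ is a uniform limit of rational functions with poles in $\Sigma$.
\end{known}

\begin{known}[Carleman, see {\cite[Section 2.3]{MS}}]\label{Car}
Let $Y$ be a smooth $\C^k$-valued function on a connected open subset of $\C$, with $|\bar\pt Y|\le C|Y|$ locally. If $Y$ vanishes on a nonempty open set, then $Y\equiv0$.
\end{known}

\begin{lem}\label{lin}
Let $Z_0$ be smooth on $\C$, let $B\subset\C$ be a disc, and let $A\subset B$ be finite. The operator
\[
Z\mapsto\big(\mathcal F'(Z_0)Z,\ (v,f)|_A\big),\qquad W^{1,4}(B)^4\times W^{2,4}(B)\to L^4(B)^5\times\R^{3|A|},
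\]
has a bounded right inverse.
\end{lem}

\begin{proof}
In the form \eqref{cx} the principal part is $(2\bar\pt,2\bar\pt,-\Delta_0)$. It has a bounded right inverse, given by the Cauchy transform and the Newton potential. The remaining terms are compact. Hence the operator has a bounded right inverse on a closed subspace of finite codimension, and it suffices to show that its range is dense.

Let $(Y,y)$ annihilate the range, where $Y=(Y_1,Y_2,Y_3)\in L^{4/3}(B;\C^2\times\R)$. Extended by zero, $Y$ solves the adjoint system in $\C\setminus A$, so it is smooth there. The only lower order term of $\mathcal F'(Z_0)$ containing a derivative of $Z$ is $v_0\cdot\nabla f$, in the last equation. Therefore, locally,
\[
|\pt Y_1|+|\pt Y_2|\le C|Y|,\qquad|\Delta_0Y_3|\le C(|Y|+|\nabla Y_3|).
\]
Theorem \ref{Car} applies to $(\overline{Y_1},\overline{Y_2},Y_3,\pt Y_3)$, which vanishes outside $B$. Thus $Y=0$, and then $y=0$.
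\end{proof}

\section{Existence of solutions around the complement of $m$ discs}\label{sec3}

\begin{thm}\label{thm:disc}
Let $K,A$ be as in Theorem \ref{thm1}, and let $Z$ solve \eqref{sys} in an open set $\Omega\supset K$. There are disjoint simply connected domains $O_j\ni P_j$, each conformal to a disc, and an open set $\Omega'$ with
\[
K\subset \Omega'\subset\Omega\cap K',\qquad K':=\Sp\setminus\bigcup_jO_j,
\]
such that the following holds. For every $\epsilon>0$ there is a solution $Z'$ of \eqref{sys} near $K'$ with $|Z'-Z|<\epsilon$ on $\Omega'$ and $(v',f')=(v,f)$ on $A$.
\end{thm}

We first show that an error on a set of measure zero can be removed.

\begin{lem}\label{null}
Let $Z_0$ be smooth on $\C$, let $K'\subset\C$ be compact, and suppose $\mathcal F(Z_0)=0$ almost everywhere on $K'$. Let $A\subset K'$ be finite. For every $\epsilon>0$ there is a solution $Z'$ of \eqref{sys} near $K'$ with $|Z'-Z_0|<\epsilon$ on $K'$ and $(v',f')=(v_0,f_0)$ on $A$.
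\end{lem}

\begin{proof}
Take a disc $B\supset K'$, and let $R$ be the right inverse from Lemma \ref{lin}. Let $g_i$ equal $\mathcal F(Z_0)$ in the $1/i$-neighborhood of $K'$ and $0$ elsewhere. Then $g_i\to0$ in $L^4(B)$. For $Z'=Z_0+Ry$, the smooth map
\[
y\mapsto\big(\mathcal F(Z')-\mathcal F(Z_0),\ (v'-v_0,f'-f_0)|_A\big)
\]
vanishes at $0$, and its derivative there is the identity. For large $i$ it takes the value $(-g_i,0)$ at some $y_i$, with $y_i\to0$. The corresponding $Z'$ solves \eqref{sys} near $K'$ and tends to $Z_0$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
We may assume $\Omega\cap\Sigma=\emptyset$. Cover $\Sp\setminus\Omega$ by finitely many closed discs in $\Sp\setminus K$, and join each disc to $\Sigma$ by an arc in $\Sp\setminus K$. This gives a compact set $F\supset\Sp\setminus\Omega$, disjoint from $K$, each of whose components meets $\Sigma$. Triangulate $\Sp$ so that the $P_j$ are interior to distinct triangles and no closed triangle meets both $F$ and $K$.

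Form the graph whose vertices are the closed triangles meeting $F$, two of them being adjacent if they share a side. The triangles meeting a connected subset of $F$ lie in one component of this graph. So the graph has a spanning forest of $m$ trees, the $j$-th of which contains the triangle around $P_j$. Let $O_j$ be the union of the open triangles of the $j$-th tree and the open sides corresponding to its edges. The $O_j$ are disjoint and simply connected, their closures miss $K$, and they omit all vertices of the triangulation. In particular each is conformal to a disc.

Let $K_1\subset\Omega$ be the union of the closed triangles which miss $F$. Then $K'\setminus K_1$ is contained in finitely many sides. Multiply $Z$ by a cutoff function supported in $\Omega$ and equal to $1$ near $K_1$. The result $Z_0$ equals $Z$ on an open set $\Omega'$ with $K\subset\Omega'\subset\Omega\cap K'$, and $\mathcal F(Z_0)=0$ almost everywhere on $K'$. Now apply Lemma \ref{null}.
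\end{proof}

\section{Existence of solutions with poles of finite order on $\Sigma$}\label{sec4}

Let $O_j$ and $K'$ be as in Theorem \ref{thm:disc}.

\begin{thm}\label{thm:pole}
Let $Z_0$ solve \eqref{sys} near $K'$, let $A\subset K'$ be finite, and let $\epsilon>0$. For every sufficiently large $n$ there is a solution $Z$ of \eqref{sys} on $\Sp\setminus\Sigma$ with $|Z-Z_0|<\epsilon$ on $K'$ and $(v,f)=(v_0,f_0)$ on $A$. The functions $\omega$ and $f$ are bounded, and $|v|$ is comparable to $\rho^{-n-1}$ near $\Sigma$.
\end{thm}

Let $\varphi_j$ map $O_j$ conformally onto the unit disc, with $\varphi_j(P_j)=0$. For a small $s_0>0$ use the coordinates
\[
s+it=-2s_0-\ln\varphi_j,\qquad s>-2s_0,\quad t\in\R/2\pi\mathbb Z,
\]
on each $O_j\setminus\{P_j\}$. A condition on $s$ refers to all $j$ at once. Put $D_\sigma=K'\cup\{s<\sigma\}$ and $D=D_0$. These are smooth connected domains. We fix $s_0$ so small that $Z_0$ solves \eqref{sys} near $\overline D$, and extend $Z_0$ smoothly from there to $\C$. We call the sets $\{s\ge-s_0\}$ the \emph{ends}. On them, $\lambda$ is comparable to $e^{-2s}$ and $\rho$ to $e^{-s}$. Let $\Gamma_j=\{s=-s_0\}\cap O_j$.

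Fix $x_0\in D_{-s_0}$. Join $x_0$ to each $x\in\overline{D_{-s_0}}$ by a path in this set, of uniformly bounded length and depending measurably on $x$. To reach a point $(s,t)$ of an end, go to $(-s_0,t)$ and then keep $t$ constant. For a continuous field $w$, let $\mathcal Iw(x)$ be its integral along the path to $x$. Thus $\mathcal I\nabla H=H-H(x_0)$.

Define the Banach spaces
\begin{align*}
\mathbf X&=\{U=(v,\omega,f,c)\in W^{1,4}(D)^2\times W^{2,4}(D)^2\times\R\mid \curl v=\omega,\ \dive v=-f\},\\
\mathbf Y&=L^4(D)\times L^4(D)\times\R^{m-1}\times\R^{3|A|},
\end{align*}
and, with $J=J(v,\omega)$, the map $G:\mathbf X\to\mathbf Y$,
\[
G(U)=\Big(L_v\omega-f\omega,\ \ L_vf-f^2-2f-2c-2\mathcal IJ,\ \ \Big(\oint_{\Gamma_j}J\Big)_{j\ge2},\ \ (v-v_0,f-f_0)|_A\Big).
\]
It vanishes at $U_0=(v_0,\omega_0,f_0,H_0(x_0))$.

\begin{lem}\label{right}
$G'(U_0):\mathbf X\to\mathbf Y$ has a bounded right inverse $R$. Moreover $G(U_0+Rg)=g+Q(g)$, where $Q:\mathbf Y\to\mathbf Y$ is continuous and compact, and $\|Q(g)\|\le C_0\|g\|^2$.
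\end{lem}

\begin{proof}
Let $g=(g_1,g_2,g_3,g_4)\in\mathbf Y$, and extend functions in $L^4(D)$ by zero. Choose constants $a_j$ so that
\[
w=-\mathcal B[g_1,0]+\sum_{j\ge2}a_j\nabla\arg(z-P_j)\in W^{1,4}(D)
\]
has periods $g_3$ along $\Gamma_2,\dots,\Gamma_m$. Extend $w$ to a disc $B\supset\overline D$ by a bounded linear extension operator on $W^{1,4}$. By Lemma \ref{lin} we can solve
\[
\mathcal F'(Z_0)\dot Z=(0,0,-w,\,g_2+2\mathcal Iw),\qquad(\dot v,\dot f)|_A=g_4 .
\]
The second equation in \eqref{cx}, linearized, gives $\bar\pt\dot\Phi\in W^{1,4}(B)$. Hence $\dot\omega,\dot H\in W^{2,4}(D)$. Set $Rg=(\dot v,\dot\omega,\dot f,\dot H(x_0))$. The corresponding variation of $J$ is $\dot J=\nabla\dot H+w$. So $-\curl\dot J=g_1$, the periods of $\dot J$ are $g_3$, and $\dot H(x_0)+\mathcal I\dot J=\dot H+\mathcal Iw$. In view of \eqref{curlJ}, $G'(U_0)Rg=g$.

The quadratic part of $G$ is continuous for the norm of $C^0(\overline D)^2\times C^1(\overline D)^2\times\R$, into which $\mathbf X$ embeds compactly. This gives the claims about $Q$.
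\end{proof}

Next we introduce the strong potential flow. Let $\chi_0(s)$ be a smooth cutoff function which equals $0$ for $s\le-s_0$ and $1$ for $s\ge-s_0/2$. Put
\[
h=\chi_0(s)e^{ns}\cos nt
\]
on the ends, and $h=0$ elsewhere. Then $|\nabla h|_0+|\Delta_0h|\le Cne^{ns}$, and $|\nabla h|_0=ne^{ns}$ for $s\ge0$. The function $\Delta h$ is supported in $\{-s_0\le s\le-s_0/2\}$, so it is exponentially small in $n$. Define a weight on the ends by
\[
\varpi=\begin{cases}ne^{ns},&-s_0\le s\le0,\\ ne^{ns/2}+ne^{ns}\sin^2nt+e^{(n-1)s},&s>0.\end{cases}
\]
We call a measurable function $F$ \emph{admissible} if it vanishes off the ends and $\lambda|F|\le\varpi$ on them.

The key estimate is the following. Its constants do not depend on the depth $T$ of the domain.

\begin{prop}\label{key}
Let $b$ be a continuous field on $\Sp\setminus\Sigma$ with $|b|\le\Lambda(1+\rho^{-\Lambda})$, and let $v=\nabla h+b$. There are $n_0$ and $C$, depending only on $\Lambda$ and the fixed geometry, with the following property. If $n\ge n_0$, $T\ge1$ and $F$ is admissible, then the solution $\xi\in W^{2,4}(D_T)$ of
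\[
L_v\xi=F\ \text{ in }D_T,\qquad \xi=0\ \text{ on }\pt D_T,
\]
satisfies
\[
|\xi|\le\frac Cn,\qquad|\nabla\xi|_0\le C(1+e^{ns})\ \text{ on the ends},\qquad|\nabla\xi|\le Cn^{-1/2}\ \text{ on }D_{-n^{-1/2}} .
\]
\end{prop}

The proof rests on a small global supersolution.

\begin{lem}\label{barrier}
In the setting of Proposition \ref{key}, for large $n$ there is $\Theta\in C^{1,1}_{loc}(\Sp\setminus\Sigma)$ which vanishes off the ends, with $|\Theta|\le C/n$, and $L_v^0\Theta\ge\varpi$ almost everywhere on the ends.
\end{lem}

\begin{proof}
For $n\ge2\Lambda$ we have $|b|_0\le C$ for $-s_0\le s\le0$ and $|b|_0\le Ce^{ns/2}$ for $s\ge0$. We combine three functions.

\emph{Step 1.} On $[-s_0,0]$ we have $|v|_0\le\alpha(s):=C(1+ne^{ns})$, and $\int_{-s_0}^0\alpha\le C$. Let $y$ solve
\[
y'=\alpha y+ne^{ns},\qquad y(-s_0)=0,
\]
on this interval, so that $0\le y\le Ce^{ns}$. Put $y(s)=y(0)(1-ns)_+$ for $s>0$, and $\Theta_1=-\int_{-s_0}^sy$. Then $|\Theta_1|\le C/n$ and $L_v^0\Theta_1=y'-v_sy$. Hence
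\[
L_v^0\Theta_1\ge ne^{ns}\quad(s<0),\qquad L_v^0\Theta_1\ge-Cn\quad(s>0).
\]

\emph{Step 2.} Let $\Theta_2=n^{-1}\chi_1(ns)\cos nt$, where $\chi_1$ is smooth, $\chi_1=0$ on $(-\infty,0]$ and $\chi_1=1$ on $[1,\infty)$. For $s\ge1/n$,
\[
L_v^0\Theta_2=n\cos nt+ne^{ns}\sin^2nt-b_t\sin nt .
\]
For $0\le s\le1/n$ we have $|L^0_v\Theta_2|\le Cn$. So
\[
L_v^0\Theta_2\ge ne^{ns}\sin^2nt-Cne^{ns/2}\quad(s>0).
\]

\emph{Step 3.} Let $\Theta_3=n^{-1}\Psi(h)$, where $\Psi(0)=0$ and
\[
\Psi'(x)=(4+x^2)^{-3/4}+\frac1n(4+x^2)^{-\frac12-\frac1{2n}} .
\]
For $n\ge2$ we have $|\Psi|\le C$, $0<\Psi'\le1$ and $|\Psi''|\le\frac38\Psi'$. Also
\[
L_v^0\Psi(h)=(\Psi'-\Psi'')|\nabla h|_0^2+\Psi'\,(b_s\pt_sh+b_t\pt_th-\Delta_0h).
\]
For $s\le0$ this gives $L_v^0\Theta_3\ge-Ce^{ns}$. For $s\ge0$ and large $n$ we have $\Delta_0h=0$, $|b|_0\le\frac18|\nabla h|_0$ and $4+h^2\le5e^{2ns}$. Therefore
\[
L_v^0\Theta_3\ge\frac n2e^{2ns}\Psi'(h)\ge\frac1{10}\big(ne^{ns/2}+e^{(n-1)s}\big)\quad(s>0).
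\]

Set $\Theta=2\Theta_1+2\Theta_2+C_1\Theta_3$. For a large $C_1$, independent of $n$, we have $L_v^0\Theta\ge\varpi$ for $s>0$. For $s<0$ we have $L_v^0\Theta\ge(2n-CC_1)e^{ns}\ge\varpi$ once $n$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Since $L_v(\Theta\pm\xi)\ge0$ in $D_T$, the maximum principle gives $|\xi|\le2\sup|\Theta|\le C/n$.

Around a point of an end, take the flat disc of radius $\ell=c\,n^{-1}(1+e^{ns})^{-1}$, with $c$ small. On this disc $\ell|v|_0\le C$ and $\ell\varpi\le C$. The rescaled $W^{2,4}$ estimate, in the interior or at the flat boundary $s=T$, gives
\[
|\nabla\xi|_0\le C(\ell^{-1}n^{-1}+1)\le C(1+e^{ns}).
\]
Finally, $v$ and $F$ are bounded by $C$ on $D_{-n^{-1/2}/2}$. The same estimate on discs of radius $cn^{-1/2}$ gives the last bound.
\end{proof}

We now extend functions from $D$ to the ends so that the flow nearly preserves them. For $w\in W^{2,4}(D)$, let $Ew$ equal $w$ on $D$ and $w(0,t)$ for $s\ge0$. Choose a smooth function $\psi$, supported in $[-5\pi/6,5\pi/6]$ and equal to $1$ on $[-\pi/6,\pi/6]$, with $\sum_{k}\psi(\cdot-k\pi)=1$. On each end put
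\[
w_n(t)=\sum_{k\in\mathbb Z}w(0,k\pi/n)\,\psi(nt-k\pi).
\]
This function is locally constant where $|\sin nt|<1/2$. So if $\|w\|_{C^1(\overline D)}\le1$, then
\begin{equation}\label{stair}
|w_n-w(0,\cdot)|\le C/n,\qquad|w_n'|\le C\sin^2nt,\qquad|w_n''|\le Cn .
\end{equation}
Let $\chi=\chi_1(-2ns-1)$ on the ends and $\chi=1$ elsewhere. Thus $\chi=1$ for $s\le-1/n$ and $\chi=0$ for $s\ge-1/(2n)$. Define
\[
E_nw=\chi w+(1-\chi)w_n,\qquad\mathcal Ew=L_v(E_nw)-\chi L_bw .
\]

\begin{lem}\label{ext}
In the setting of Proposition \ref{key}, let $\|w\|_{C^1(\overline D)}\le1$ and let $n$ be large. Then $|E_nw-Ew|\le C/n$, $|\nabla E_nw|_0\le C$ on the ends, and $C^{-1}\mathcal Ew$ is admissible.
\end{lem}

\begin{proof}
For $-1/n\le s\le0$ we have $|w-w_n|\le C/n$. Together with \eqref{stair}, this gives the first two claims. Next,
\[
\mathcal Ew=\chi\nabla h\cdot\nabla w+(1-\chi)L_vw_n+(w-w_n)L_v\chi-2\nabla\chi\cdot\nabla(w-w_n).
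\]
For $s\le0$, the first term is $O(ne^{ns})$, and the other terms are $O(n)$ and supported in $s\ge-1/n$. For $s>0$, \eqref{stair} gives
\[
\lambda|\mathcal Ew|=|-w_n''+(b_t-ne^{ns}\sin nt)w_n'|\le C(n+|b|_0+ne^{ns}\sin^2nt)\le C\varpi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pole}]
We choose $r\in(0,1]$, then $\eta\in(0,r]$, and then $n$. Constants $C_0\ge1$ depend only on $Z_0$, $R$ and the fixed geometry. Constants $C$ may also depend on $\eta$. Neither depends on $n$ or on $T\ge1$.

\emph{Step 1. The potential part.} For $\|g\|_{\mathbf Y}\le1$ write
\[
U^*=(v^*,\omega^*,f^*,c^*)=U_0+Rg,\qquad J^*=J(v^*,\omega^*),\qquad H^*=c^*+\mathcal IJ^* .
\]
The field $k(g)=v^*-\mathcal B[E\omega^*,Ef^*]$ is curl free and divergence free in $D$. So it is the real part of a holomorphic differential. These fields are bounded in $W^{1,4}(D)$, hence precompact in $C(\overline D)$. By Theorem \ref{Mer} there are finitely many $q_i\in\mathcal R$ such that every $k(g)$ is at distance less than $\eta$ from one of them in $C(\overline D)$. Let $q(g)$ be the average of the $q_i$ with weights $(\eta-\|k(g)-q_i\|)_+$. It depends continuously on $g$, and $\|q(g)-k(g)\|_{C(\overline D)}\le\eta$.

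\emph{Step 2. The map.} Let $\mathcal C$ be the set of $(g,\xi_1,\xi_2)\in\mathbf Y\times C(\overline{D_T})^2$ with $\|g\|\le r$, $|\xi_i|\le n^{-1/2}$ and $\xi_i=0$ on $\pt D_T$. It is closed and convex. Extend $\xi_i$ by zero and set
\[
\omega=E_n\omega^*+\xi_1,\quad f=E_nf^*+\xi_2,\quad b=\mathcal B[\omega,f+\Delta h]+q(g),\quad v=\nabla h+b .
\]
Then $\curl v=\omega$ and $\dive v=-f$ on $\Sp\setminus\Sigma$, and $|\omega|+|f|\le C_0$. By \eqref{BS}, $b$ satisfies the hypothesis of Proposition \ref{key} with $\Lambda$ depending only on $\eta$ and the fixed data. Moreover, by Step 1 and Lemma \ref{ext},
\begin{equation}\label{bclose}
|b-v^*|\le\eta+Cn^{-1/2}\quad\text{on }D .
\end{equation}
Define $\tilde\xi_1$ and then $\tilde\xi_2$, both vanishing on $\pt D_T$, by
\begin{align}
L_v\tilde\xi_1&=(1-\chi)f\omega-\mathcal E\omega^*,\label{xi1}\\
L_v\tilde\xi_2&=(1-\chi)(f^2+2f+2\tilde H)-\mathcal Ef^*,\label{xi2}
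\end{align}
where
\[
\tilde\omega=E_n\omega^*+\tilde\xi_1,\qquad\tilde J=J(v,\tilde\omega),\qquad\tilde H=c^*+\mathcal I\tilde J .
\]
Finally put $\tilde f=E_nf^*+\tilde\xi_2$ and $\tilde g=g-\hat G$, where
\[
\hat G=\Big(L_b\omega^*-\tilde f\tilde\omega,\ \ L_bf^*-\tilde f^2-2\tilde f-2\tilde H,\ \ \Big(\oint_{\Gamma_j}\tilde J\Big)_{j\ge2},\ \ (b-v_0,\tilde f-f_0)|_A\Big)\in\mathbf Y .
\]
We show that $(g,\xi_1,\xi_2)\mapsto(\tilde g,\tilde\xi_1,\tilde\xi_2)$ has a fixed point in $\mathcal C$.

\emph{Step 3. Estimates.} By Lemma \ref{ext}, the right side of \eqref{xi1} is $C$ times an admissible function. So $\tilde\xi_1$ satisfies the bounds of Proposition \ref{key}. In $D$,
\[
\tilde J-J^*=\star\big(\nabla(\tilde\omega-\omega^*)-(\tilde\omega b-\omega^*v^*)-\tilde\omega\nabla h\big).
\]
The first term is $O(n^{-1/2})$ in $D_{-n^{-1/2}}$, and $O(1)$ in the remaining layer, which has width $n^{-1/2}$. The second is at most $C_0\eta+Cn^{-1/2}$ by \eqref{bclose}. The third vanishes off the ends and is $O(ne^{ns})$ on them. Integrating along the chosen paths, we get
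\begin{equation}\label{Hclose}
\begin{split}
|\tilde H-H^*|&\le C_0\eta+Cn^{-1/2}+Ce^{ns}\mathbf 1_{\{s>-s_0\}}\quad\text{in }D,\\
\Big|\oint_{\Gamma_j}(\tilde J-J^*)\Big|&\le C_0\eta+Cn^{-1/2}.
\end{split}
\end{equation}
For $s\ge0$ we have $|\tilde J|_0\le Cne^{ns}$, so $|\tilde H|\le Ce^{ns}$ and $\lambda|\tilde H|\le Ce^{(n-2)s}$. Hence the right side of \eqref{xi2} is also $C$ times an admissible function, and
\begin{equation}\label{xismall}
|\tilde\xi_1|+|\tilde\xi_2|\le C/n,\qquad|\tilde\omega-\omega^*|+|\tilde f-f^*|\le C/n\quad\text{in }D .
\end{equation}

By Lemma \ref{right}, $\tilde g=-Q(g)+(G(U^*)-\hat G)$. The four components of $G(U^*)-\hat G$ are
\begin{gather*}
(v^*-b)\cdot\nabla\omega^*+\tilde f\tilde\omega-f^*\omega^*,\\
(v^*-b)\cdot\nabla f^*+(\tilde f-f^*)(\tilde f+f^*+2)+2(\tilde H-H^*),\\
\Big(\oint_{\Gamma_j}(J^*-\tilde J)\Big)_{j\ge2},\qquad(v^*-b,f^*-\tilde f)|_A .
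\end{gather*}
The last term in the first line of \eqref{Hclose} has $L^4(D)$ norm at most $Cn^{-1/4}$. So \eqref{bclose}, \eqref{Hclose} and \eqref{xismall} give
\[
\|\tilde g\|\le C_0r^2+C_0\eta+Cn^{-1/4}.
\]
Take $r\le1/(2C_0)$ and $\eta=r/(4C_0)$. Then for all large $n$ and all $T\ge1$, the map sends $\mathcal C$ into itself.

Fix such $n$ and $T$. The field $b$ depends continuously on the data in $C(\overline{D_T})$, and the right sides of \eqref{xi1} and \eqref{xi2} do so in $L^4$. Thus the map is continuous. The functions $\tilde\xi_i$, $\tilde\omega$, $\tilde f$ are bounded in $W^{2,4}(D_T)$, and $b$ is bounded in $W^{1,4}(D_T)$. The components listed above contain no second derivatives, so they range in compact sets, as does $Q(g)$. Schauder's theorem gives a fixed point.

\emph{Step 4. Conclusion.} At the fixed point, $\tilde\omega=\omega$, $\tilde f=f$ and $\hat G=0$. By \eqref{xi1} and the definition of $\mathcal E$,
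\[
L_v\omega=\chi L_b\omega^*+(1-\chi)f\omega=f\omega\quad\text{in }D_T .
\]
By \eqref{curlJ}, $\tilde J$ is curl free. Its periods along $\Gamma_2,\dots,\Gamma_m$ vanish, and these curves generate the first homology of $D_T$. So $\tilde J=\nabla H$ with $H=\tilde H$. In the same way, \eqref{xi2} gives $L_vf=f^2+2f+2H$. Thus $Z=(v,\omega,H,f)$ solves \eqref{sys} in $D_T$.

On $K'$ we have $v=b$. So $(v,f)=(v_0,f_0)$ on $A$, and \eqref{bclose}--\eqref{xismall} give $|Z-Z_0|\le C_0r+Cn^{-1/2}$ on $K'$. This is less than $\epsilon/2$ if $r$ was chosen small and $n$ is large.

The bounds $|\omega|+|f|\le C_0$, $|b|\le\Lambda(1+\rho^{-\Lambda})$ and $|H|\le C(1+e^{ns})$ are uniform in $T$. Along a sequence $T\to\infty$ the solutions converge in $C^\infty_{loc}(\Sp\setminus\Sigma)$ to a solution with the same properties. For $s\ge0$ it satisfies $\frac12ne^{ns}\le|v|_0\le2ne^{ns}$. Hence $|v|$ is comparable to $\rho^{-n-1}$ there.
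\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Theorem \ref{thm:disc} and then Theorem \ref{thm:pole}. We obtain solutions on $\Sp\setminus\Sigma$ which satisfy (ii), agree with $u$ on $A$, and are as close as we wish to the given solution, uniformly on the fixed neighborhood $\Omega'$ of $K$. Interior estimates give (i).

Suppose every component of $\Sp\setminus\Omega$ meets $\Sigma$, and let $K_0\subset\Omega$ be compact. Let $K$ be the union of $K_0$ and those components of $\Sp\setminus K_0$ which miss $\Sigma$. A component of $\Sp\setminus K_0$ which meets $\Sp\setminus\Omega$ contains a whole component of $\Sp\setminus\Omega$, and so meets $\Sigma$. Thus $K\subset\Omega$, and the first part applies to $K$. This proves density.

Conversely, suppose a component of $\Sp\setminus\Omega$ misses $\Sigma$, and let $z_0$ be a point of it. Components of a compact set coincide with its quasi-components. Hence there is a smoothly bounded open set $O\ni z_0$ with $\pt O\subset\Omega$ and $\overline O\cap\Sigma=\emptyset$. By \eqref{Heq} and the maximum principle, every solution on $\Sp\setminus\Sigma$ satisfies
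\[
\int_{\pt O}\big((f+2)v-\nabla f\big)\cdot\nu=2\int_OH\le2|O|\max_{\pt O}H .
\]
The resulting inequality between boundary terms is preserved by convergence in $C^\infty_{loc}(\Omega)$. For the solution $v=\nabla\ln|z-z_0|$, $\omega=H=f=0$ on $\Omega$, it reads $4\pi\le0$. So this solution cannot be approximated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $A=\{x_1,\dots,x_l\}$. Choose a smooth $Z_0$ with $f_0e_r+v_0=a_i$ and $\omega_0=1$ at each $x_i$. Lemma \ref{null} with $K'=A$ gives a solution near $A$ with these velocities and with $\omega\neq0$ on $A$. Apply Theorem \ref{thm1} with $K=A$ and $k=1$.
\end{proof}

\section{Existence of non-axisymmetric solutions around $u^\gamma$}\label{sec5}

Here $P_1=S$, and we use the coordinates $s=\ln\tan(\theta/2)$, $t=\phi$. Then $\lambda=\sin^2\theta=\cosh^{-2}s$ and $u^\gamma=\gamma\nabla s$. We look for solutions with $\omega=H=0$.

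\begin{proof}[Proof of Theorem \ref{thm2}]
Constants depend only on $M$. Let $\gamma\ge4M^2$, so that $0\le\zeta_k\le1/4$, and put
\[
f^a=\sum_{|k|\le M}a_ke^{-\zeta_ks+ikt}.
\]
Then $L_{u^\gamma}f^a=0$ and $|f^a|+|\nabla f^a|_0\le C|a|(1+e^{-s/4})$.

Fix $T\ge1$. Let $\xi$ be continuous, with $\xi=0$ for $|s|\ge T$ and $|\xi|\le|a|e^{s/4}$. Set
\[
f=f^a+\xi,\qquad b=\mathcal B[0,f],\qquad v=u^\gamma+b .
\]
We have $|f|\le C|a|e^{|s|/4}$, so $\|f\|_{L^4(\Sp)}\le C|a|$. By \eqref{BS}, $|b|_0\le C|a|\min(1,e^s)$. Let $\tilde\xi$ solve
\[
L_v\tilde\xi=f^2+2f-b\cdot\nabla f^a\ \text{ in }\{|s|<T\},\qquad\tilde\xi=0\ \text{ for }|s|\ge T .
\]
The right side, multiplied by $\lambda$, is bounded by $C|a|e^{s/4}$. For large $\gamma$ we also have $L_v^0e^{s/4}\ge\frac\gamma8e^{s/4}$. By the maximum principle,
\[
|\tilde\xi|\le C\gamma^{-1}|a|e^{s/4}\le|a|e^{s/4}\qquad\text{if }\gamma\ge\gamma_0(M).
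\]
The map $\xi\mapsto\tilde\xi$ is continuous and compact, so it has a fixed point. There $L_vf=f^2+2f$, and $(v,0,0,f)$ solves \eqref{sys} in $\{|s|<T\}$.

Letting $T\to\infty$ along a sequence, we obtain a solution on $\Sp\setminus\{N,S\}$ with the same bounds. It satisfies $\sin\theta\,|u-u^\gamma|\le|b|_0+\lambda^{1/2}|f|\le C|a|$, and $f-f^a\to0$ as $s\to-\infty$.
\end{proof}

\section{Classification of solutions when every singular ray is a strong sink}\label{sec6}

Near each $P_j$ we use $s=-\ln\tan(\rho/2)$ and an angle $t$. Then $\lambda=\sin^2\rho$ and $v_s=-\sin\rho\;v\cdot\nabla\rho$. Assume the hypotheses of Theorem \ref{thm3}. There are $\kappa'>\kappa>2$ and $s_1>0$ such that $v_s\ge\kappa'$ for $s\ge s_1$. In that region
\begin{equation}\label{super}
L_v^0e^{\sigma s}=\sigma(v_s-\sigma)e^{\sigma s}\ge\sigma(\kappa'-\kappa)e^{\sigma s}\qquad(0<\sigma\le\kappa).
\end{equation}

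\begin{lem}\label{sinklem}
$H$ is constant, $\omega=0$, and $f$ is bounded. The polynomial $F(x)=x^2+2x+2H$ has real roots $f_-\le f_+$, and $f\ge f_-$.
\end{lem}

\begin{proof}
We have $H=O(e^{2s})$, and $L_vH\le0$ by \eqref{Heq}. By \eqref{super} and the maximum principle, $H\le\max_{s=s_1}H+\epsilon e^{\kappa s}$ on $\{s\ge s_1\}$ for every $\epsilon>0$. So $H$ attains its maximum on $\Sp\setminus\Sigma$, and is therefore constant. Then \eqref{Heq} gives $\omega=0$.

Next, $(L_v^0-\lambda(f+2))f=2\lambda H$, and $\lambda(f+2)\to0$ as $s\to\infty$. After increasing $s_1$, both $e^{s/2}$ and $e^{\kappa s}$ are positive strict supersolutions of this operator, so it obeys the comparison principle. Hence $|f|\le Ce^{s/2}+\epsilon e^{\kappa s}$ for every $\epsilon>0$. It follows that $|L_v^0f|\le Ce^{-s}$. Since $L_v^0(2-e^{-s})\ge e^{-s}$, a second comparison shows that $f$ is bounded.

Let $\Theta\ge0$ be smooth on $\Sp\setminus\Sigma$ and equal to $s$ near $\Sigma$. Then $L_v\Theta\ge-C$. At a minimum point of $f+\epsilon\Theta$ we have $F(f)=L_vf\le C\epsilon$. Letting $\epsilon\to0$ gives $F(\inf f)\le0$, which proves the last assertion.
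\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\bar f$ be the mean of $f$, and let $\varphi\in W^{2,4}(\Sp)$ solve $-\Delta\varphi=f-\bar f$. Let $2\pi\tau_j$ be the limiting flux of $v$ into $P_j$, and $2\pi\mu_j$ its circulation around $P_j$. Then $\tau_j>2$. Stokes' theorem gives $\sum\mu_j=0$ and $\bar f=-\frac12\sum\tau_j$. Since $\Delta\ln|x-P_j|=2\pi\delta_{P_j}-\frac12$, we have
\[
v=v^0+\nabla\varphi,\qquad v^0:=\sum_j(-\tau_j+\mu_j\star)\nabla\ln|x-P_j| .
\]
Indeed, the difference of the two sides is the real part of a meromorphic differential with at most simple poles and no residues, so it vanishes. It remains to show that $f$ is constant. Note that $f_-+f_+=-2$.

\emph{Case 1: $m\ge2$.} Here $f_-\le\bar f<-2$, so $f_+>0$. The bounded function $y=f-f_-\ge0$ satisfies
\[
\dive(yv-\nabla y)=F(f)-fy=-f_+y .
\]
Integrate over the complement of $\{s>\sigma\}$, and write $Y(\sigma)=\int_{s=\sigma}y\,dt$. Since $v_s>0$ on $\{s=\sigma\}$, we get $f_+\int y\le Y'(\sigma)$. As $Y$ is bounded, $\liminf_{\sigma\to\infty}Y'\le0$. Hence $y\equiv0$.

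\emph{Case 2: $m=1$.} Rotate so that $P_1=N$. Then $\mu_1=0$ and $v^0\cdot\nabla x_3=-\bar f(1+x_3)$. Put $w=f+2$ and $\bar w=\bar f+2$. Multiply the second equation in \eqref{Heq} by $1-x_3$ and integrate. The boundary terms at $N$ vanish, because $1-x_3$ and its $s$-derivative are $O(e^{-2s})$, while $w$ and the flux of $wv-\nabla w$ are bounded. Thus
\[
8\pi H=\int w\,v\cdot\nabla x_3-2\int wx_3 .
\]
Since $\nabla x_3$ is a conformal Killing field, $\int\Delta\varphi\,\nabla\varphi\cdot\nabla x_3=0$; this is the identity of Kazdan and Warner \cite{KW}. Using $w=\bar w-\Delta\varphi$, we find
\[
\int w\,v^0\cdot\nabla x_3=-4\pi\bar f\bar w-\bar f\int wx_3,\qquad\int w\,\nabla\varphi\cdot\nabla x_3=\bar w\int wx_3 .
\]
Therefore $2H=-\bar f\bar w$, that is, $F(\bar f)=0$. Since $\bar f<-1$, we have $\bar f=f_-$. Together with $f\ge f_-$, this gives $f\equiv\bar f$.

In both cases $v=v^0$ and $F(f)=0$, and the latter means $p=-\frac12|u|^2$. This proves \eqref{explicit}. Conversely, \eqref{explicit} solves \eqref{sys} with $\omega=0$ and $2H=-f^2-2f$, and it plainly satisfies the hypotheses.
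\end{proof}

\end{document}
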